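# Large Deviations for a One-Dimensional Lattice Gas with Parallel Dynamics in the Kinetic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

The partially asymmetric exclusion process with sublattice-parallel update and two reservoirs is studied in the limit where the mean free path is comparable to the length of the chain. The alternating matrix product is reduced to a two-term recursion, which is solved asymptotically for every configuration. This yields the exact large-deviation functional of the two sublattice densities at arbitrary Knudsen number, in the fan region, in the shock region and for a current against the bias. The functional is non-local and is given by two ordinary differential equations and an area integral. The known phase diagram is recovered when the Knudsen number tends to zero.

**Keywords:** Kinetic models, parallel dynamics, matrix-product states, large deviations, Boltzmann equation, vertex models

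## 1. Introduction

The exclusion process between two reservoirs has one of the few non-equilibrium stationary states that are known exactly. Its matrix-product form [1] first gave the current, the densities and the phase diagram [2,3]. Later one learned to extract much more, namely the probability $e^{-NI}$ of an arbitrary density profile on a chain of $N$ sites. The functional $I$ takes the place of the free energy and is non-local. It is known for symmetric [4], asymmetric [5] and weakly asymmetric [6] hopping, and for weak contact with the reservoirs [7,8]. Rigorous treatments starting from the matrix product are given in [9,10]. All these results concern sequential dynamics, where a single density evolves by diffusion and drift.

The chain can also be updated in discrete time, alternately on the two sets of bonds. Building on Hinrichsen's solution of the deterministic case [11], Honecker and Peschel [12] wrote the stationary state for general hopping probabilities $p$, $q$ as an alternating matrix product. They mapped its algebra onto the sequential one (see also [13]) and obtained the current and the phase diagram. Other updates were compared in [14], and the integrable structure was clarified in [15]. Yang [16] treated the system rigorously as a six-vertex model on a strip and found the mean density in the fan region. In these works the thermodynamic limit is taken at fixed $p$ and $q$. The current and the densities then depend on the two probabilities only through the ratio $(1-p)/(1-q)$.

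The second variable reappears if $N(1-p)$ and $N(1-q)$ are kept finite. This limit has no counterpart in sequential dynamics. The particles fly ballistically and are reflected only a finite number of times while crossing the chain. One obtains a two-velocity Boltzmann gas of the type considered in [17], at finite Knudsen number. For the six-vertex model in a quadrant, the law of large numbers and the Gaussian fluctuations in this scaling were found in [18,19]. Large deviations in kinetic limits have been studied for trajectories over finite times [20,21]. To our knowledge, the stationary functional has not been determined for this or any other non-linear Boltzmann gas between reservoirs.

Here we determine it. Thus the phase diagram of [12] is extended by the Knudsen number, and the mean densities are replaced by the probability of any pair of sublattice profiles. The result includes the shock region, which the path representation of [6] does not reach in the sequential problem. Our one restriction is that at least one of the two reservoirs must be of Maxwell type, in the sense explained below.

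Section 2 defines the model and states the result. In Section 3 we derive a recursion for the weights on finite chains and show that they are positive. Section 4 treats the classical limit of the algebra, which is used in Section 5 to find the weights of long words. The functional, the current and the phase diagram follow in Section 6, and Section 7 contains some further remarks. Two appendices deal with the dependence on the parameters and with symmetric hopping.

## 2. Model and kinetic limit

We use the model and the notation of [12]. The chain has an even number $N$ of sites with occupations $\tau_i\in\{0,1\}$. When a bond is updated, $10$ becomes $01$ with probability $p$, and $01$ becomes $10$ with probability $q$. The first site is filled with probability $\alpha$ and emptied with probability $\gamma$. The last site is filled with probability $\delta$ and emptied with probability $\beta$. We denote the corresponding stochastic matrices by $\mathcal T$, $\mathcal L$ and $\mathcal R$. In the first half of a time step one updates the two end sites and the bonds $(2,3),(4,5),\dots$, and in the second half the bonds $(1,2),(3,4),\dots$.

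For $p=q=1$, the particles which start a time step on even sites move to the right and the others move to the left. The kinetic limit is

$$N(1-p)\to\lambda,\qquad N(1-q)\to\mu,\qquad \nu:=\mu-\lambda, \tag{2.1}$$

at fixed boundary probabilities. So $1/\lambda$ and $1/\mu$ are Knudsen numbers. If $\alpha+\gamma\le1$, the left reservoir acts like a Maxwell wall: with probability $\alpha+\gamma$ it replaces the arriving state by an independent one, and otherwise it reflects it.

For densities $F$ of right-movers and $G$ of left-movers, the net rate of reflections is

$$Q(F,G)=\lambda F(1-G)-\mu G(1-F). \tag{2.2}$$

The reservoirs define two straight lines in the unit square,

$$\ell_L:\ F=\alpha+(1-\alpha-\gamma)G,\qquad \ell_R:\ G=\delta+(1-\beta-\delta)F. \tag{2.3}$$

The stationary Boltzmann equation for $\bar\Gamma=(\bar F,\bar G)$ on $0\le x\le 1$ is

$$\bar F'=\bar G'=-Q(\bar F,\bar G),\qquad \bar\Gamma(0)\in\ell_L,\quad\bar\Gamma(1)\in\ell_R. \tag{2.4}$$

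We shall see that it has exactly one solution in the open square. The difference $J=\bar F-\bar G$ is constant, and $Q$ has a constant sign along $\bar\Gamma$. We call the parameters *regular* if

$$\lambda,\mu>0,\qquad 0<\alpha,\beta,\gamma,\delta<1,\qquad \min(\alpha+\gamma,\beta+\delta)\le1,\qquad J\,Q(\bar\Gamma)\neq0 .$$

A configuration is described by the profiles $r_N(x)=\tau_{2i}$ and $l_N(x)=\tau_{2i-1}$ for $2i-2<Nx\le2i$. They belong to the space of measurable maps $(r,l):[0,1]\to[0,1]^2$, which is compact in the weak topology. To each such pair we associate the curves $\Gamma=(F,G)$ in the open square that solve

$$
\begin{aligned}
F'&=-\frac{Q(F,G)}2\Big[1+l\,\frac FG+(1-l)\frac{1-F}{1-G}\Big],&\quad \Gamma(0)&\in\ell_L,\\
G'&=-\frac{Q(F,G)}2\Big[1+r\,\frac GF+(1-r)\frac{1-G}{1-F}\Big],&\quad \Gamma(1)&\in\ell_R .
\end{aligned}\tag{2.5}
$$

Put $\varphi=\log\frac F{1-F}$, $\psi=\log\frac G{1-G}$, $\Delta=\varphi-\psi$ and

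$$w(\Delta)=\lambda(e^\Delta-1)+\mu(e^{-\Delta}-1)=\frac{(F-G)\,Q}{F(1-F)G(1-G)},\qquad
\Pi(\Delta)=\frac1\nu\log\Big|1-\frac{\nu}{\lambda(e^\Delta-1)}\Big| . \tag{2.6}$$

Then $\Pi'=1/w$, and for $\nu=0$ the limit is understood. With $s(r|F)=r\log\frac rF+(1-r)\log\frac{1-r}{1-F}$ we define

$$\mathcal F[\Gamma]=\int_0^1\Big\{\tfrac12s(r|F)+\tfrac12s(l|G)+\log\frac{F-G}{J}\Big\}\,dx+\oint\Pi(\Delta)\,d\psi . \tag{2.7}$$

The contour follows $\Gamma$ from $x=0$ to $x=1$, then $\ell_R$ to $\bar\Gamma(1)$, then $\bar\Gamma$ backwards, and finally $\ell_L$. The last term is thus the area between $\Gamma$ and $\bar\Gamma$, measured with $d\varphi\wedge d\psi/w$.

Our main result is the following. *For regular parameters, the stationary law of $(r_N,l_N)$ obeys a large-deviation principle with speed $N$ and rate function*

$$I(r,l)=\min_\Gamma\ \mathcal F[\Gamma], \tag{2.8}$$

*where $\Gamma$ runs over the solutions of (2.5). If $J\,Q(\bar\Gamma)>0$, there is exactly one solution. The function $I$ vanishes only at $(r,l)=\bar\Gamma$, and the stationary current tends to $J$.*

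Limiting values of the parameters, such as $\gamma=\delta=0$, are covered by continuity in Appendix A.

The model and the formulae (2.4)–(2.8) are invariant under two operations. Particle-hole conjugation exchanges $\lambda\leftrightarrow\mu$, $\alpha\leftrightarrow\gamma$, $\beta\leftrightarrow\delta$. Reflection exchanges $\lambda\leftrightarrow\mu$, $\alpha\leftrightarrow\delta$, $\beta\leftrightarrow\gamma$. In Sections 3–6 we may therefore assume $\alpha+\gamma\le1$ and $\lambda<\mu$, leaving $\lambda=\mu$ to Appendix B.

## 3. A recursion for the weights

This section applies to any $0<q<p<1$ and any $N$. We set

$$\vartheta=\sqrt{\frac{1-p}{1-q}},\qquad \sigma=\vartheta^{-1}-\vartheta,\qquad t=\frac qp . \tag{3.1}$$

Following [11,12], one writes a configuration as a word $\omega$, with letters $A$, $B$ for an empty or occupied odd site and $\hat A$, $\hat B$ for an even one. The weights $\langle W|\omega|V\rangle$ are stationary if

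$$\mathcal T\,\binom{\hat A}{\hat B}\otimes\binom AB=\binom AB\otimes\binom{\hat A}{\hat B},\quad
\langle W|\mathcal L\binom AB=\langle W|\binom{\hat A}{\hat B},\quad
\mathcal R\binom{\hat A}{\hat B}|V\rangle=\binom AB|V\rangle, \tag{3.2}$$

because each half step then exchanges hatted and unhatted letters. In a convenient normalization, the solution of [12] reads

$$A=\vartheta^{-1}+X,\quad \hat A=\vartheta+X,\quad B=\vartheta+Y,\quad\hat B=\vartheta^{-1}+Y,\quad C:=A+B=\hat A+\hat B, \tag{3.3}$$

$$YX-tXY=1-t,\qquad \langle W|(X+aa'Y-a-a')=0,\qquad (Y+bb'X-b-b')|V\rangle=0 . \tag{3.4}$$

Here $a>0>a'$ are the roots $z$ of $\alpha(\vartheta^{-1}+z)-\gamma(\vartheta+z^{-1})=\sigma$, and $b>0>b'$ are those for $(\beta,\delta)$. They are the quantities $\hat\kappa_\pm$ of [12]. Indeed, (3.4) gives $p\hat BA-q\hat AB=\sigma C$, $\langle W|(\alpha A-\gamma B-\sigma)=0$ and $(\beta\hat B-\delta\hat A-\sigma)|V\rangle=0$, from which (3.2) follows.

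Solving for the probabilities one finds

$$\alpha=\frac{1-\vartheta^2}{(1+\vartheta a)(1+\vartheta a')},\qquad\gamma=-aa'\alpha,\qquad
1-\alpha-\gamma=\frac{(\vartheta+a)(\vartheta+a')}{(1+\vartheta a)(1+\vartheta a')} . \tag{3.5}$$

Hence $-\vartheta\le a'<0$ and $-\vartheta^{-1}<b'<0$. If $a$ is replaced by any $y>0$ at fixed $a'$, one obtains another Maxwell reservoir $(\alpha_y,\gamma_y)$. We also put $\xi=aa'bb'=\gamma\delta/\alpha\beta$.

We use a bidiagonal representation, an infinite version of those in [22] which describe superpositions of shocks [23]. With $y_k=at^k$, $k\in\mathbb Z$, let

$$\langle k|X=y_k\langle k|+a'\langle k+1|,\qquad \langle k|Y=y_k^{-1}\big(\langle k|-\langle k+1|\big). \tag{3.6}$$

This satisfies the first relation in (3.4). The vector $\langle k|$ satisfies the second one with $y_k$ in place of $a$, so that $\langle W|=\langle0|$. The third relation holds if $v_k=\langle k|V\rangle$ obeys

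$$v_0=1,\qquad \frac{v_{k+1}}{v_k}=\frac{(1-y_kb)(1-y_kb')}{1-\xi t^k}. \tag{3.7}$$

Every letter $Z$ acts as $\langle k|Z=Z^0(y_k)\langle k|-Z^1(y_k)\langle k+1|$ with positive coefficients,

$$
\begin{aligned}
A^0&=\vartheta^{-1}+y,&\hat A^0&=\vartheta+y,&A^1&=\hat A^1=-a',\\
B^0&=\vartheta+y^{-1},&\hat B^0&=\vartheta^{-1}+y^{-1},&B^1&=\hat B^1=y^{-1},
\end{aligned}\tag{3.8}
$$

and $C^i=A^i+B^i$. For a word of length $n$ and generic $a$ we define

$$g_k(\omega)=\frac{\langle k|\omega|V\rangle}{v_k}\prod_{i=0}^{n-1}(1-\xi t^{k+i}). \tag{3.9}$$

Then $g_k(\emptyset)=1$ and

$$g_k(Z\omega)=(1-\xi t^{k+n})\,Z^0(y_k)\,g_k(\omega)+(y_kb-1)(1-y_kb')\,Z^1(y_k)\,g_{k+1}(\omega). \tag{3.10}$$

The recursion defines $g_k$ for all $a>0$, and the relations implied by the algebra persist by continuity. In particular, the singular manifolds $\xi t^i=1$, where the usual matrix product fails [3,24], need no separate treatment.

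The coefficients in (3.10) can have either sign. Nevertheless *all $g_k(\omega)$ are positive*. To see this, first take words in $\hat A$ and $\hat B$ only. Let $n$ be the length of the words on the left-hand sides below, and put $\epsilon=1-\xi t^{k+n-1}$, $y=y_k$. Then

$$
\begin{aligned}
\alpha_y\,g_k(\hat A\omega)-\gamma_y\,g_k(\hat B\omega)&=\epsilon\,\sigma(1-\alpha_y-\gamma_y)\,g_k(\omega),\\
g_k(\omega\hat B\hat A\omega')-t\,g_k(\omega\hat A\hat B\omega')&=\epsilon\,(1-t)\big[\vartheta\, g_k(\omega\hat B\omega')+\vartheta^{-1}g_k(\omega\hat A\omega')\big],\\
\beta\,g_k(\omega\hat B)-\delta\,g_k(\omega\hat A)&=\epsilon\,\sigma\,g_k(\omega).
\end{aligned}\tag{3.11}
$$

As in the reduction of words in the sequential algebra (compare [22,24]), we carry one letter around the chain,

$$\hat A\omega\to\hat B\omega\to\omega\hat B\to\omega\hat A\to\hat A\omega .$$

The original weight returns with the factor $\gamma_y\delta\,t^{n-1}/\alpha_y\beta=1-\epsilon$. All other terms are $\epsilon$ times a non-negative multiple of a shorter word, and the multiple arising at the right end is strictly positive. After division by $\epsilon$, the weight $g_k(\hat A\omega)$ is a positive combination of shorter ones. By continuity this identity also holds at $\epsilon=0$. The same cycle works for $\hat B\omega$, and induction on $n$ gives positivity.

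Any other pattern of hats is reached by removing hats at the right end with $\mathcal R$ and moving the unhatted letters to the left with $\mathcal T$. These matrices are non-negative and have no zero row, so positivity is preserved. The stationary state, which is unique (Appendix A), is therefore

$$P_N(\omega)=g_0(\omega)/g_0(C^N). \tag{3.12}$$

## 4. Classical limit of the algebra

From now on we choose $p$ and $q$ such that $\vartheta^2=\lambda/\mu$ and $t=e^{-\nu/N}$ hold exactly. Then (2.1) is satisfied, and $a,a',b,b'$ do not depend on $N$. Appendix A shows that all other sequences with the limit (2.1) give the same large deviations.

Since $t\to1$, the letters almost commute. We regard them as functions on the open square,

$$(A,B,\hat A,\hat B,C)=\frac{\sigma}{F-G}\,(1-G,\ G,\ 1-F,\ F,\ 1). \tag{4.1}$$

The two boundary relations then become the lines (2.3). The curves $Q=0$ and $F=G$ cut the square into three regions. We call them the *fan* region ($Q>0$), the *shock* region ($Q<0<F-G$) and the *backflow* region ($F<G$).

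The representation (3.6) suggests coordinates $(u,S)$, where $u$ stands for $k/N$ and $S$ for the shift in $k$:

$$X=y+a'S,\qquad Y=\frac{1-S}y,\qquad y=ae^{-\nu u}=\frac{X-a'}{1-a'Y},\qquad Z=Z^0-SZ^1. \tag{4.2}$$

They cover the points with $y>0$. The level set $\ell_u$ of $u$ is the boundary line of the reservoir $(\alpha_y,\gamma_y)$, and $\ell_0=\ell_L$. Direct substitution gives

$$1-XY=S(1-a'Y)=\frac{\sigma^2Q}{\nu(F-G)^2}, \tag{4.3}$$

$$d\log|S|\wedge du=\frac{dY\wedge dX}{\nu(1-XY)}=\frac{dF\wedge dG}{(F-G)Q}=\frac{d\varphi\wedge d\psi}{w}. \tag{4.4}$$

For $F>G$ one has $Y>-\vartheta$, hence $1-a'Y>1-\vartheta^2$. For $F<G$ one has $X<-\vartheta^{-1}<a'$, hence $1-a'Y<0$ wherever $y>0$. So $S$ is negative in the shock region and positive in the other two.

A long word is described by densities $m_Z(x)\ge0$ of its letters, with $\sum_Zm_Z=1$. We consider either words in $A,B,\hat A,\hat B$ or the word $C^N$. Their Hamiltonian and equations of motion are

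$$H=\sum_Zm_Z(x)\log|Z|,\qquad u'=S\,\partial_SH,\qquad S'=-S\,\partial_uH . \tag{4.5}$$

By (4.4) this is the same as

$$
\begin{aligned}
F'&=-Q\Big[m_A\tfrac{1-F}{1-G}+m_B\tfrac FG+m_{\hat A}+m_{\hat B}+m_C\Big],\\
G'&=-Q\Big[m_A+m_B+m_{\hat A}\tfrac{1-G}{1-F}+m_{\hat B}\tfrac GF+m_C\Big].
\end{aligned}\tag{4.6}
$$

For $(m_A,m_B,m_{\hat A},m_{\hat B})=\frac12(1-l,l,1-r,r)$ one obtains (2.5), and for $m_C=1$ one obtains (2.4). By a *solution* we mean one with $\Gamma(0)\in\ell_L$ and $\Gamma(1)\in\ell_R$.

The curves $Q=0$ and $F=G$ are invariant under (4.6). The brackets are positive, so $F$ and $G$ are both monotone, in the direction given by $-Q$. Moreover $u'=-\sum_Zm_ZSZ^1/Z$, which gives

$$u'<0\ \ \text{(fan)},\qquad 0<u'<1\ \ \text{(shock)},\qquad u'>1\ \ \text{(backflow)}. \tag{4.7}$$

A solution starts at $u=0$ and cannot leave the domain of the coordinates. In the shock region $u$ is bounded. In the fan region $y$ increases, but the denominator in (4.2) stays away from zero. In the backflow region $y$ decreases, but the numerator stays away from zero.

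We next show that *the region does not depend on the word*. On $\ell_R$ one has

$$S=S_R(u):=\frac{(1-yb)(1-yb')}{1-\xi e^{-\nu u}},\qquad 1-a'Y=\frac{(1-a'b)(1-a'b')}{1-\xi e^{-\nu u}} . \tag{4.8}$$

Let $u_+=\nu^{-1}\log(ab)$ and $u_-=\nu^{-1}\log\xi$, where $u_-<u_+$ because $a'b'<1$. The point $\ell_u\cap\ell_R$ lies in the fan region for $u>u_+$, in the shock region for $u_-<u<u_+$, and in the backflow region for $u<u_-$. Together with (4.7), this shows that a solution in a given region requires

$$u_+<0\ \ \text{(fan)},\qquad u_+>0,\ u_-<1\ \ \text{(shock)},\qquad u_->1\ \ \text{(backflow)}. \tag{4.9}$$

These conditions exclude each other. A solution on $Q=0$ is constant and exists exactly if $u_+=0$. On $F=G$ one has $\varphi'=\nu$, so a solution there exists exactly if $u_-=1$. These two cases are the ones excluded by regularity.

*Solutions exist.* Integrate (4.6) backwards from a point of $\ell_R$. Call this point high if the curve reaches a point with $Q>0$ and $F>1-\gamma$, or ends above $\ell_L$ at $x=0$. Call it low if the curve reaches a point with $Q<0$ and $F<\alpha$, or ends below $\ell_L$. By monotonicity the two sets are disjoint, and they contain all points whose curve leaves the square. Both are open, and each contains one end of $\ell_R$. So some point is neither high nor low, and it gives a solution.

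For $Q>0$ every solution obeys $G(1)\le G<F\le F(0)$. For $Q<0$ it obeys $F\ge F(0)$, $G\le G(1)$ and $\varphi<\psi+\log(\mu/\lambda)$. In view of (2.3), all solutions therefore lie in a fixed compact subset of the open square. Since (4.6) is linear in $m$, the pairs $(m,\Gamma)$ form a compact set, with $m$ converging weakly and $\Gamma$ uniformly. In particular, the solutions stay uniformly away from $Q=0$ and $F=G$.

In the fan and backflow cases *the solution is unique*. This comes from a convexity property, as does the uniqueness in [6]. With $\Sigma=(\varphi+\psi)/2$, the form (4.4) equals $d\Pi\wedge d\Sigma$. Hence $\Sigma'=\partial_\Pi H$ and $\Pi'=-\partial_\Sigma H$. Consider the letter

$$|B|=\sigma\,\frac{1+e^{\Sigma+\Delta/2}}{|e^\Delta-1|}.$$

Its logarithm is convex in $\Sigma$. With $z=1-e^{-\Delta}<1$ one computes

$$\partial_\Delta\big(w\,\partial_\Delta\log|B|\big)=-\lambda e^\Delta\Big(1-\frac{Fz}2\Big)+(\lambda e^\Delta-\mu)\frac F2\Big(1-\frac{(1+F)z}2\Big). \tag{4.10}$$

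This decreases with $\mu$, and at $\mu=0$ it equals $-\lambda e^\Delta[1-F/2-F(1-F)z/4]<0$. The other three letters follow from $B$ by $\Sigma\to-\Sigma$ and by $\Delta\to-\Delta$ combined with $\lambda\leftrightarrow\mu$. In the two regions under consideration $w>0$, so $H$ is convex in $\Sigma$ and concave in $\Pi$. For the difference of two trajectories, finite or infinitesimal, it follows that

$$\frac{d}{dx}\,(\delta\Sigma\,\delta\Pi)\le0 . \tag{4.11}$$

The product $\delta\Sigma\,\delta\Pi$ has the sign of $\delta\varphi^2-\delta\psi^2$. On $\ell_R$ one has

$$e^\psi=\frac{\delta+(1-\beta)e^\varphi}{1-\delta+\beta e^\varphi},$$

so that $|d\psi/d\varphi|<1$. In the same way $|d\varphi/d\psi|<1$ on each $\ell_u$. For two distinct solutions the product would thus be positive at $x=1$ and negative at $x=0$, which contradicts (4.11).

The infinitesimal version gives more. If the end point is displaced along $\ell_R$, then $\delta\Sigma\,\delta\Pi$ stays bounded away from zero for all $x\le1$. The displacement is therefore never tangent to a line $\ell_u$. By compactness there is a constant $c$, independent of $m$ and $x$, with

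$$c^{-1}\le\frac{\partial u(x)}{\partial u(1)}\le c . \tag{4.12}$$

For the word $C^N$ one uses $|\delta F|-|\delta G|$ instead. Here $\delta F'=\delta G'=-Q_F\,\delta F-Q_G\,\delta G$ with $Q_F>0>Q_G$, where for finite differences the derivatives are taken at the midpoint. So this quantity does not increase with $x$. It is positive for displacements along $\ell_R$ and negative for those along $\ell_u$. This proves the uniqueness of $\bar\Gamma$ in all cases, and again (4.12) in the fan and backflow cases.

## 5. Weights of long words

Let $\omega^N$ be words of length $N$ whose letter densities $m^N$ converge weakly to $m$. We shall show that

$$\lim_{N\to\infty}\frac1N\log g_0(\omega^N)=\Phi(m):=\max_\Gamma\mathcal A[\Gamma], \tag{5.1}$$

where the maximum is taken over the solutions and

$$
\begin{aligned}
\mathcal A[\Gamma]&=\int_0^1\big(H-u'\log|S|\big)\,dx+K(u(1)),\\
K(u)&=\int_0^1\log|1-\xi e^{-\nu v}|\,dv+\int_0^u\log|S_R(v)|\,dv .
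\end{aligned}\tag{5.2}
$$

The solutions are precisely the stationary points of $\mathcal A$ with $u(0)=0$.

We begin with the *shock case*. Iterating (3.10) gives a sum over the subsets of letters at which the second term is chosen. We call these letters marked. If $k$ letters are marked, the factors other than $Z^0$ and $Z^1$ multiply to

$$\prod_{i=k}^{N-1}(1-\xi t^i)\ \prod_{i=0}^{k-1}(y_ib-1)(1-y_ib'). \tag{5.3}$$

Since all weights are positive, one gets an upper bound by dropping at each step a term with a negative coefficient. This leaves only subsets with $Nu_-\le k\le Nu_++1$. Conversely, if $k/N$ lies strictly inside $(u_-,u_+)$ and $N$ is large, both coefficients are positive at every step leading to such a subset. Keeping only these subsets gives a lower bound. By Riemann sums, (5.3) behaves as $e^{NK(k/N)}$ inside the interval and is at most of this order near its ends.

Let $\theta_Z(x)\in[0,m_Z(x)]$ be the density of marked letters $Z$, and put $u(x)=\int_0^x\sum_Z\theta_Z$. For $u_-\le u(1)\le u_+$ define

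$$\Psi(\theta)=K(u(1))+\int_0^1\sum_Z\Big[(m_Z-\theta_Z)\log\frac{m_ZZ^0}{m_Z-\theta_Z}+\theta_Z\log\frac{m_ZZ^1}{\theta_Z}\Big]dx, \tag{5.4}$$

with $Z^0$ and $Z^1$ evaluated at $y=ae^{-\nu u(x)}$. The entropy terms are jointly concave in $(m,\theta)$, so $\Psi$ is weakly upper semicontinuous and attains its maximum.

Now cut the word into $M$ blocks. Within a block, $\log Z^0$ and $\log Z^1$ vary by $O(1/M)$. The numbers of marked letters of each type in each block take only polynomially many values. By Stirling's formula, both bounds on $N^{-1}\log g_0$ equal, up to $O(1/M)+o(1)$, the maximum of (5.4) with $m$ and $\theta$ replaced by their block averages. As $M\to\infty$ this tends to $\max\Psi$, by Jensen's inequality in one direction and by semicontinuity in the other.

The entropy has infinite slope at $\theta_Z=0$ and at $\theta_Z=m_Z$. Also $K'=\log|S_R|$ tends to $+\infty$ at $u_-$ and to $-\infty$ at $u_+$. If a maximizer touched any of these bounds, one could improve it by moving towards $\theta=cm$ with $c\in(0,1)\cap(u_-,u_+)$. So it is interior, and the variation of (5.4) gives

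$$\frac{\theta_Z}{m_Z-\theta_Z}=\frac{|S|Z^1}{Z^0},\qquad
\log|S(x)|=K'(u(1))+\int_x^1\sum_Z\big[(m_Z-\theta_Z)\,\partial_u\log Z^0+\theta_Z\,\partial_u\log Z^1\big]. \tag{5.5}$$

With $S<0$, these are the equations (4.5) with $S(1)=S_R(u(1))$, and inserting them into (5.4) gives $\Psi=\mathcal A[\Gamma]$. Conversely, each solution defines through (5.5) an admissible $\theta$ with this value. This proves (5.1) in the shock case.

In the *fan and backflow cases* the sum alternates in sign, and we read the recursion in the opposite direction. Let $Z_n$ be the $n$-th letter from the right and

$$f(n,k)=|\langle k|Z_n\cdots Z_1|V\rangle| .$$

We associate the point $(x,u)=(1-n/N,\,k/N)$ to $(n,k)$. By (3.9) and positivity, the sign of the matrix element is $+$ in the fan case if $u>u_+$. It is $(-1)^n$ in the backflow case if $u+1-x<u_-$. By (4.7), these conditions hold in a neighbourhood of the solution. With $Z=Z_{n+1}$ one therefore has

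$$
\begin{aligned}
Z^0f(n,k)&=f(n+1,k)+Z^1f(n,k+1)&&\text{(fan)},\\
Z^1f(n,k+1)&=f(n+1,k)+Z^0f(n,k)&&\text{(backflow)},
\end{aligned}\tag{5.6}
$$

and all terms are positive.

Let $\Gamma^N$ be the solution for the actual, piecewise constant densities $m^N$. By (4.12), the trajectories ending on $\ell_R$ near $\Gamma^N(1)$ cover a strip around it in the $(x,u)$-plane exactly once. The width of the strip is independent of $N$, and $S$ is a uniformly Lipschitz function there. Along these trajectories define

$$U(x,u(x))=\int_0^{u(1)}\log S_R\,dv+\int_x^1(H-u'\log S)\,dx' . \tag{5.7}$$

Then $\partial_uU=\log S$ and $\partial_xU=-H$. So $e^{NU}$ is multiplied by $S$ under $k\to k+1$ and by $|Z^0-SZ^1|$ under $n\to n+1$, up to factors $1+O(1/N)$. For the ratio $h=fe^{-NU}$, (5.6) becomes

$$
\begin{aligned}
h(n,k)&=\big(1+O(\tfrac1N)\big)\big[(1-\pi)\,h(n+1,k)+\pi\,h(n,k+1)\big],&\pi&=SZ^1/Z^0,\\
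h(n,k+1)&=\big(1+O(\tfrac1N)\big)\big[(1-\pi)\,h(n+1,k)+\pi\,h(n,k)\big],&\pi&=Z^0/(SZ^1),
\end{aligned}\tag{5.8}
$$

respectively. Here $\pi$ stays away from $0$ and $1$. By (3.7), $h(0,k)$ lies between two positive constants.

Equation (5.8) defines a random walk which advances within a level $n$ with probability $\pi$ and otherwise passes to the next level. It makes $O(N)$ steps in the strip. Hence for any stopping rule in the strip, the expected final value of $h$ agrees with its initial value up to a bounded factor.

The mean number of steps within a level is $\pi/(1-\pi)$. This equals $-u'$ in the fan case and $u'-1$ in the backflow case, where the passage to the next level also lowers $k$ by one. The drift of the walk is thus exactly that of the trajectories. The number of steps within levels, minus the sum of $\pi/(1-\pi)$ over the passages, is a martingale with bounded increments. Azuma's and Gronwall's inequalities give

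$$\mathrm{Prob}\big(\text{the walk deviates from its trajectory by more than }D\text{ in }k\big)\le c\,e^{-D^2/(cN)} \tag{5.9}$$

as long as the tube of width $D$ lies in the strip.

Take a point $(n,k)$ in the inner half of the strip. Start the walk at level $0$ on the trajectory that passes a distance $L\sqrt N$ behind this point, with $L$ a large constant. With probability at least $\frac12$, the walk enters level $n$ behind $(n,k)$ and within $2L\sqrt N$ of it. It then hits $(n,k)$ with probability at least $e^{-c\sqrt N}$. Since $h>0$,

$$h(n,k)\le e^{c\sqrt N}. \tag{5.10}$$

For the opposite bound take $D=N^{4/5}$, and start on the trajectory that arrives a distance $D$ ahead of $(N,0)$. Stop the walk when it enters level $N$ or deviates by more than $D$. By (5.9) and (5.10), the second possibility contributes $o(1)$ to the expectation of $h$. So $h$ exceeds a positive constant at some point $(N,k)$ at most $2D$ ahead of $(N,0)$. Equation (5.6), with an arbitrary letter $Z_{N+1}$, shows that $f$ loses at most a constant factor for each step back. Therefore $h(N,0)\ge e^{-cD}$.

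Restoring the product in (3.9), we obtain, uniformly in the word,

$$\log g_0(\omega^N)=N\mathcal A[\Gamma^N]+O(N^{4/5}). \tag{5.11}$$

By compactness and uniqueness, $\Gamma^N$ converges to the solution for $m$, and $\mathcal A$ converges with it. This completes the proof of (5.1).

## 6. Large deviations, current and phase diagram

Let $\Phi(r,l)$ be the limit (5.1) for alternating words, and $\Phi_C$ the one for $C^N$. By (3.12), $N^{-1}\log P_N$ tends to $\Phi(r,l)-\Phi_C$ along *every* sequence of configurations whose profiles converge to $(r,l)$. As every pair $(r,l)$ is such a limit, $\Phi$ is continuous and the convergence is uniform. Thus $P_N$ is a continuous exponential tilt of the uniform distribution, up to a factor $e^{o(N)}$. Cramér's theorem for blocks and Varadhan's lemma [25] give the large-deviation principle with

$$I=\tfrac12\int_0^1\big[r\log r+(1-r)\log(1-r)+l\log l+(1-l)\log(1-l)\big]dx-\Phi(r,l)+\Phi_C . \tag{6.1}$$

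Now insert (4.1) and (5.2). The Hamiltonians combine with the entropy to give the first integral in (2.7). The remaining terms are

$$\int_\Gamma\log|S|\,du+\int_{u(1)}^{\bar u(1)}\log|S_R|\,du-\int_{\bar\Gamma}\log|S|\,du=\oint\log|S|\,du , \tag{6.2}$$

because $du=0$ on $\ell_L$. The contour lies in one region. In the coordinates $(u,S)$ this region is simply connected, being given by $0<S<\min_Z Z^0/Z^1$, by $S<0$, or by $S>\max_ZZ^0/Z^1$. By (4.4) one may therefore replace $\log|S|\,du$ by $\Pi\,d\psi$. This proves (2.8).

To find the zeros of $I$, let $(r,l)$ be one of them and $\Gamma$ an optimal solution. Put $(r_\varepsilon,l_\varepsilon)=(1-\varepsilon)(r,l)+\varepsilon(F,G)$. Then

$$\Phi(r_\varepsilon,l_\varepsilon)\ge\Phi(r,l)+\int_0^1(H_\varepsilon-H)\big|_\Gamma\,dx-o(\varepsilon).$$

In the fan and backflow cases this holds because $\mathcal A$ is stationary and the solution moves by $O(\varepsilon)$, according to (4.12). In the shock case one inserts into (5.4) the trial densities with unchanged ratios $\theta_Z/m_Z$ and uses (5.5). The convexity of $s$ now gives

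$$0\le I(r_\varepsilon,l_\varepsilon)\le-\frac\varepsilon2\int_0^1\big[s(r|F)+s(l|G)\big]dx+o(\varepsilon).$$

Hence $(r,l)=(F,G)$. Then (2.5) reduces to (2.4), so the only zero is $\bar\Gamma$.

The stationary current through the bond $(2i,2i+1)$ equals $\langle\tau_{2i}-\tau_{2i+1}\rangle+O(1/N)$ and is independent of $i$. Averaging over $i$ shows that it tends to $J$. Integrating (2.4), one finds that $J$ satisfies

$$\int_{\bar G(1)}^{\bar G(0)}\frac{dG}{\lambda J-\nu G(1-G-J)}=1,\qquad
\bar G(0)=\frac{\alpha-J}{\alpha+\gamma},\qquad \bar G(1)=\frac{\delta+J}{\beta+\delta}-J . \tag{6.3}$$

We now let $\nu\to\infty$ at fixed $\vartheta$, so that $a$ and $b$ do not change. By (4.9), the backflow case eventually disappears. Along $\bar\Gamma$ one has $C=\sigma/J$, and therefore

$$u'=1-\frac J{j(y)},\qquad j(y):=\frac{\sigma}{C^0(y)}=\frac{\vartheta^{-1}-\vartheta}{\vartheta^{-1}+\vartheta+y+y^{-1}},\qquad
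\nu=\int_a^{y_1}\frac{dy}{y\,\big(J/j(y)-1\big)} . \tag{6.4}$$

Here $y_1$ is the value at $x=1$, which lies between $a$ and $1/b$.

In the fan case, $J>j(y)$ between $a$ and $y_1$. The same holds between $y_1$ and $1/b$. Indeed, at the point $\ell_u\cap\ell_R$ the difference $F-G=\sigma/(C^0-SC^1)$ exceeds $j(y)$. This difference is monotone along $\ell_R$ and vanishes at $u_-$, so it increases with $u$ and is at most $J$ on that interval. In the shock case the same argument gives $J<j(y)$ between $1/b$ and $a$.

The integral in (6.4) can thus diverge only if $J$ tends to the maximum of $j$ on $[a,1/b]$ in the fan case, or to its minimum on $[1/b,a]$ in the shock case. Since $j(y)=j(1/y)$, both results can be written as

$$J\to j\big(\max(1,a,b)\big). \tag{6.5}$$

These are the currents of the three phases found in [12]. For example,

$$j(1)=\frac{\sqrt{1-q}-\sqrt{1-p}}{\sqrt{1-q}+\sqrt{1-p}}$$

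is their maximal current.

Since $\int|u'|\,dx\to0$, one also has $j(y(x))\to J$ in the mean. Away from the coexistence line $a=b>1$, the densities therefore tend to $\bar F=1/(1+\vartheta y)$ and $\bar G=\vartheta/(\vartheta+y)$. Here $y=a$, $1/b$ or $1$ in the low-density, high-density and maximal-current phase, respectively. The first two agree with the densities given in [12]. The three cases are collected in Table 1.

| Case | Condition | $J$ | $Q$ | Solutions of (2.5) | $J$ for $\nu\to\infty$ |
|---|---|---|---|---|---|
| fan | $ab<1$ | $+$ | $+$ | exactly one | $\max_{[a,1/b]}j$ |
| shock | $ab>1$, $\ \gamma\delta<e^{\nu}\alpha\beta$ | $+$ | $-$ | at least one | $\min_{[1/b,a]}j$ |
| backflow | $\gamma\delta>e^{\nu}\alpha\beta$ | $-$ | $-$ | exactly one | does not occur |

**Table 1:** The three cases for $\lambda<\mu$. In each of them the rate function is given by (2.7), (2.8) and the current obeys (6.3).

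## 7. Discussion

We have found the exponential order of every stationary weight in the kinetic limit, and from it the large-deviation functional. The phases of [12] appear at zero Knudsen number. At finite Knudsen number the profiles are smooth, and the current can also flow against the bias.

The non-locality of $I$ is already visible near the ballistic limit. Take $\alpha+\gamma=\beta+\delta=1$, and let $\lambda$ and $\mu$ be small at a fixed ratio. Expanding (2.5) and (2.7) around $\bar\Gamma$ gives

$$I=\tfrac12\int_0^1\big[s(r|\bar F)+s(l|\bar G)\big]dx+\frac w4\iint_{x'<x}(r-\bar F)(x)\,(l-\bar G)(x')\,dx\,dx'+O(\mu^2), \tag{7.1}$$

with $w$ evaluated at $F=\alpha$, $G=\delta$. This can be compared with a direct count. A right-mover at $x$ has met the left-movers at $x'<x$. To first order, each encounter multiplies the weight by $\exp(-w\tau\tau'/N)$, apart from one-body factors. There are $N^2/4$ pairs per unit area, which reproduces the second term.

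In the opposite limit $\lambda=\mu\to\infty$ with $r=l=\rho$, one has $F-G\approx-F'/\lambda$. Formally, (2.5) then becomes $\rho=F+F(1-F)F''/F'^2$, and (2.7) becomes the functional of [4]. We have not proved the convergence of the functionals.

The limit (5.1) holds for any arrangement of the hats. It therefore also describes other space-like cuts through the vertex model [16] and, if all letters carry hats, the step-by-step update of [13].

Two questions remain. If both $\alpha+\gamma$ and $\beta+\delta$ exceed one, the positivity argument of Section 3 fails. We expect (2.8) to hold there as well, but have no proof. In the shock case, one expects several solutions of (2.5) to compete at small Knudsen number, giving transitions like those of the weakly asymmetric chain [26]. Formula (2.8) allows for this, and it would be interesting to find the Knudsen number at which they first occur.

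## Appendix A. Dependence on the parameters

Consider two chains of length $N$ for which $N(1-p)$ and $N(1-q)$ are bounded, and $\alpha+\gamma$ and $\beta+\delta$ lie in a compact subset of $(0,2)$. Suppose that the six numbers $N(1-p)$, $N(1-q)$, $\alpha,\beta,\gamma,\delta$ differ by at most a small $\varepsilon$ between the two chains. We show that their stationary states can be coupled such that the number $D$ of sites where they disagree satisfies

$$\langle e^{\eta D}\rangle\le e^{c(\eta)\,\varepsilon N}\qquad\text{for every }\eta>0 . \tag{A.1}$$

We realize each local update as a random map. On a bond, draw a uniform number in $[0,1]$. The map sends $10$ to $01$ if this number is below $p$, and $01$ to $10$ if it is below $q$. With probability $1-O(1/N)$ it is the transposition of the two sites. At the left end, use the constant maps $1$ and $0$ with probabilities $\min(\alpha,1-\gamma)$ and $\min(1-\alpha,\gamma)$, and otherwise the identity or the flip. The right end is treated in the same way.

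None of these maps increases the Hamming distance. On a bond, if two inputs differ at one site, then one of them is $00$ or $11$ and the other contains one particle. The outputs then again differ at exactly one site.

The laws of the maps in the two chains differ in total variation by $O(\varepsilon/N)$ on a bond and by $O(\varepsilon)$ at an end. So both chains can use a common map at each update, except at independent *faults*, which occur with these probabilities. Let $M$ be the number of faults during $N$ time steps. It is independent of the common maps, and

$$\langle e^{4\eta M}\rangle\le\exp\big[c\,\varepsilon N(e^{4\eta}-1)\big].$$

Each chain ends within Hamming distance $2M$ of the configuration produced by the common maps alone.

Under the common maps, a disagreement disappears if its straight path to the boundary meets only transpositions and ends at a constant map. This has probability at least some $c_0>0$. Paths in the same direction share no update, and at least half of the $D_0$ initial disagreements move in the same direction. Hence the number $D_1$ after $N$ steps obeys

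$$\langle e^{\eta D_1}\,|\,D_0\rangle\le\exp\big[\eta'D_0+c\,\varepsilon N(e^{4\eta}-1)\big],\qquad
\eta'=\eta+\tfrac12\log(1-c_0+c_0e^{-\eta}). \tag{A.2}$$

The iterates of $\eta\mapsto\eta'$ tend to zero geometrically. Start both chains in stationary states, iterate (A.2), and pass to a limit of the joint laws. This gives (A.1). For $\varepsilon=0$ it also proves that the stationary state is unique. The same argument applies at any fixed $N$ and $0<q<p<1$.

By (A.1), $\mathrm{Prob}(D>\zeta N)\le e^{-N(\eta\zeta-c(\eta)\varepsilon)}$ for any $\zeta>0$, where $\eta$ is arbitrary. Two sequences with the same limit (2.1) are therefore exponentially equivalent. This justifies the choice of $p$ and $q$ in Section 4.

Next take any $\lambda,\mu\ge0$ and boundary probabilities with $\alpha+\gamma,\ \beta+\delta\in(0,2)$ and $\min(\alpha+\gamma,\beta+\delta)\le1$. Approximate them by regular parameters with $\lambda\ne\mu$ and rate functions $I_n$. By (A.1), these are exponentially good approximations. Theorem 4.2.16 of [25] states that a family admitting such approximations obeys a weak large-deviation principle with rate function

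$$I(r,l)=\sup_{\mathcal U\ni(r,l)}\ \liminf_{n\to\infty}\ \inf_{\mathcal U}I_n , \tag{A.3}$$

where $\mathcal U$ runs over the open neighbourhoods. Our space of profiles is compact, so the full principle holds.

## Appendix B. Symmetric hopping

Let $\lambda=\mu>0$, with regular parameters and $\alpha+\gamma\le1$. Then $Q=\lambda(F-G)$, there is no shock region, and regularity means $\alpha\beta\ne\gamma\delta$.

A solution with $F>G$ is decreasing and has

$$\frac{\delta}{\beta+\delta}<F(1)\le F(0)\le\frac{\alpha}{\alpha+\gamma}.$$

For $F<G$ all inequalities are reversed. So the sign of $\alpha\beta-\gamma\delta$ fixes the region. The proofs of existence, compactness and uniqueness in Section 4 did not need the coordinates $(u,S)$ and apply without change.

Let $\mu\downarrow\lambda$, and let the profiles converge weakly at the same time. By compactness and uniqueness, the solutions of (2.5) converge uniformly to the one for $\mu=\lambda$. Also $\Pi\to-1/[\lambda(e^\Delta-1)]$, uniformly away from $\Delta=0$. The entropy in (6.1) does not depend on $\mu$, and the remaining part of $I$ therefore converges uniformly in $(r,l)$. Thus (A.3) is given by (2.7) and (2.8). The argument of Section 6 for the zero of $I$ applies directly to $\mathcal F$, which is stationary at $\Gamma$.

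In this case (6.3) can be solved explicitly:

$$J=\frac{\alpha\beta-\gamma\delta}{(\lambda-1)(\alpha+\gamma)(\beta+\delta)+\alpha+\beta+\gamma+\delta}. \tag{B.1}$$

For large $\lambda$ this agrees with the current of order $1/N$ obtained for $p=q$ in Appendix B of [12].

## References

[1] B. Derrida, M.R. Evans, V. Hakim, V. Pasquier, *Exact Solution of a 1D Asymmetric Exclusion Model Using a Matrix Formulation*, J. Phys. A **26** (1993) 1493

[2] S. Sandow, *Partially Asymmetric Exclusion Process with Open Boundaries*, Phys. Rev. **E50** (1994) 2660

[3] F.H.L. Essler, V. Rittenberg, *Representations of the Quadratic Algebra and Partially Asymmetric Diffusion with Open Boundaries*, J. Phys. A **29** (1996) 3375

[4] B. Derrida, J.L. Lebowitz, E.R. Speer, *Large Deviation of the Density Profile in the Steady State of the Open Symmetric Simple Exclusion Process*, J. Stat. Phys. **107** (2002) 599

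[5] B. Derrida, J.L. Lebowitz, E.R. Speer, *Exact Large Deviation Functional of a Stationary Open Driven Diffusive System: The Asymmetric Exclusion Process*, J. Stat. Phys. **110** (2003) 775

[6] C. Enaud, B. Derrida, *Large Deviation Functional of the Weakly Asymmetric Exclusion Process*, J. Stat. Phys. **114** (2004) 537

[7] B. Derrida, O. Hirschberg, T. Sadhu, *Large Deviations in the Symmetric Simple Exclusion Process with Slow Boundaries*, J. Stat. Phys. **182** (2021) 15

[8] A. Bouley, C. Erignoux, C. Landim, *Steady State Large Deviations for One-Dimensional, Symmetric Exclusion Processes in Weak Contact with Reservoirs*, arXiv:2107.06606

[9] M. Hegde, Z. Yang, *Large Deviation Principle for the Stationary Measures of Open Asymmetric Simple Exclusion Processes*, arXiv:2412.12026

[10] D. Gabrielli, F. Iacovissi, *Large Deviations and the Matrix Product Ansatz*, arXiv:2601.11820

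[11] H. Hinrichsen, *Matrix Product Ground States for Exclusion Processes with Parallel Dynamics*, J. Phys. A **29** (1996) 3659

[12] A. Honecker, I. Peschel, *Matrix-Product States for a One-Dimensional Lattice Gas with Parallel Dynamics*, J. Stat. Phys. **88** (1997) 319, cond-mat/9606053

[13] N. Rajewsky, A. Schadschneider, M. Schreckenberg, *The Asymmetric Exclusion Model with Sequential Update*, J. Phys. A **29** (1996) L305

[14] N. Rajewsky, L. Santen, A. Schadschneider, M. Schreckenberg, *The Asymmetric Exclusion Process: Comparison of Update Procedures*, J. Stat. Phys. **92** (1998) 151

[15] M. Vanicat, *Integrable Floquet Dynamics, Generalized Exclusion Processes and "Fused" Matrix Ansatz*, Nucl. Phys. **B929** (2018) 298

[16] Z. Yang, *Stationary Measure for Six-Vertex Model on a Strip*, arXiv:2212.09111

[17] Th.W. Ruijgrok, T.T. Wu, *A Completely Solvable Model of the Nonlinear Boltzmann Equation*, Physica **A113** (1982) 401

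[18] A. Borodin, V. Gorin, *A Stochastic Telegraph Equation from the Six-Vertex Model*, Ann. Probab. **47** (2019) 4137

[19] H. Shen, L.-C. Tsai, *Stochastic Telegraph Equation Limit for the Stochastic Six Vertex Model*, Proc. Amer. Math. Soc. **147** (2019) 2685

[20] F. Rezakhanlou, *Large Deviations from a Kinetic Limit*, Ann. Probab. **26** (1998) 1259

[21] T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, *Statistical Dynamics of a Hard Sphere Gas: Fluctuating Boltzmann Equation and Large Deviations*, Ann. Math. **198** (2023) 1047

[22] K. Mallick, S. Sandow, *Finite-Dimensional Representations of the Quadratic Algebra: Applications to the Exclusion Process*, J. Phys. A **30** (1997) 4513

[23] G.M. Schütz, *A Reverse Duality for the ASEP with Open Boundaries*, arXiv:2211.02844

[24] W. Bryc, M. Świeca, *On Matrix Product Ansatz for Asymmetric Simple Exclusion Process with Open Boundary in the Singular Case*, arXiv:1904.09536

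[25] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd edition, Springer, New York (1998)

[26] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, *Lagrangian Phase Transitions in Nonequilibrium Thermodynamic Systems*, J. Stat. Mech. (2010) L11001
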